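\documentclass[12pt]{article}
\usepackage{setspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\hh}{\mathbf{h}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{\textbf{Dynamical Mordell--Lang problem for automorphisms of higher-dimensional varieties in positive characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{spacing}{1.25}

\maketitle

\begin{abstract}
We solve the dynamical Mordell--Lang problem for curves in projective varieties of any dimension in characteristic $p$, provided that the automorphism is defined over a finite field or has no parabolic Jordan block on divisor classes. Under either hypothesis, $p$-sets arise only from translations of tori and of supersingular abelian varieties. For automorphisms of smooth projective threefolds with $\lambda_1^2>\lambda_2$, we treat all subvarieties and prove the conjecture of Gao and Yang.
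\end{abstract}

\textbf{MSC(2020)}: Primary: 37P55, 37P30; Secondary: 14J50, 14G17.

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$. Varieties and curves are integral, and are defined over $K$ unless stated otherwise. We put $\mathbb{N}=\{0,1,2,\dots\}$. By an arithmetic progression we mean a set $l+m\Z$ with $l,m\in\Z$, so singletons are allowed. A \emph{$p$-set} is a set
$$\Big\{\frac{a+bq^m}{q-1}\ \Big|\ m\in\mathbb{N}\Big\},$$
where $q>1$ is a power of $p$ and $a,b$ are integers with $q-1\mid a+b$. For an automorphism $f$ of a variety $X$ and $x\in X(K)$, we write $x_n=f^n(x)$ and $\mathcal{O}_f(x)=\{x_n|\ n\in\Z\}$. The \emph{return set} of $x$ to a closed subset $V$ is $\{n\in\Z|\ x_n\in V\}$.

In characteristic $0$, return sets of automorphisms are finite unions of arithmetic progressions \cite{BGT10}. In characteristic $p$ this is false. Ghioca and Scanlon suggested that algebraic groups are responsible for every failure; see \cite[Chapter 13]{BGT16} and the introduction of \cite{XYa}. Gao and Yang recently made a precise conjecture in terms of the dynamical degrees $\lambda_i(f)$ and the multipliers $\mu_i(f)=\lambda_i(f)/\lambda_{i-1}(f)$. It says that if at most one multiplier is a rational power of $p$, then a dense forward orbit has finitely many points in each proper closed subset \cite[Conjecture 1.2]{GY}.

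Self-maps of semiabelian varieties are studied in \cite{Ghi19,CGSZ21,GY}, and the conjecture is proved for them in \cite{GY}. For automorphisms of general projective varieties, the closest results are due to Xie and Yang. They treat the following cases.
\begin{enumerate}
\item
The automorphism is of \emph{bounded-degree}, that is, the numerical classes $(f^n)^*H$ are bounded for an ample $H$ \cite{XYa}.
\item
The orbit is dense, $V$ is a curve, and no multiplier equals $1$ \cite[Corollary 1.3]{XYb}.
\item
$X$ is a surface \cite[Theorem 1.1]{XYc}. Here the return set is a finite union of arithmetic progressions and $p$-sets, and $p$-sets are needed only if $f$ is of bounded-degree. The case $\lambda_1>1$ goes back to \cite{Xie23}.
\end{enumerate}
The new case in (iii) rests on Gizatullin's theorem, which supplies an invariant fibration and depends on the classification of surfaces.

Our first theorem concerns curves in varieties of any dimension, and it puts no restriction on the multipliers. We consider two conditions on an automorphism $f$ of a projective variety $X$.
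\begin{enumerate}
\item[(A)] The pair $(X,f)$ is obtained by base change from $\overline{\mathbb{F}}_p$.
\item[(B)] The action of $f^*$ on $\NN^1(X)_{\mathbb{C}}$ has no Jordan block of size at least $3$ whose eigenvalue is a root of unity.
\end{enumerate}
In (A), the point and the curve are still arbitrary over $K$. The blocks excluded by (B) are the ``parabolic" blocks of the abstract.

\begin{theorem}\label{main}
Let $f$ be an automorphism of a projective variety $X$ which satisfies (A) or (B). Let $V\subseteq X$ be a closed subset of dimension at most $1$ and let $x\in X(K)$.
\begin{enumerate}
\item
The return set of $x$ to $V$ is a finite union of arithmetic progressions and $p$-sets.
\item
Suppose that it is not a finite union of arithmetic progressions. Then each irreducible component of $\overline{\mathcal{O}_f(x)}$ is either an equivariant compactification of a torus or a supersingular abelian variety, and an iterate of $f$ acts on it by a translation.
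\end{enumerate}
\end{theorem}

Part (ii) is an exact form of the suggestion of Ghioca and Scanlon in this setting. Both kinds of groups occur, in well-known examples. The multiples of $(t,1-t)\in\mathbb{G}_m^2$, with $t$ transcendental, return to the line $u+v=1$ at the times $p^m$. Likewise, let $A$ be a supersingular abelian surface over a finite field whose Frobenius is $[q]$, and let $C\subseteq A$ be a smooth curve of genus at least $2$ over that field. The multiples of a generic point of $C$ return to $C$ at the times $q^m$.

\begin{corollary}\label{cor1}
Let $f$ be an automorphism of a projective variety of dimension at least $2$. Suppose that (A) holds, or that (B) holds and $f$ is not of bounded-degree. Then a dense orbit meets every curve in a finite set.
\end{corollary}

In dimension $3$ we also treat surfaces $V$. The multipliers are now $\lambda_1,\lambda_2/\lambda_1,1/\lambda_2$, and the hypothesis of Gao and Yang amounts to $\lambda_1>1$. One always has $\lambda_1^2\geq\lambda_2$. We prove their conjecture whenever this inequality is strict and $X$ is smooth.

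\begin{theorem}\label{three}
Let $f$ be an automorphism of a projective threefold $X$ with $\lambda_1(f)>1$.
\begin{enumerate}
\item
Condition (B) holds, so Theorem \ref{main} applies to $f$.
\item
Suppose that $X$ is smooth and $\lambda_1(f)^2>\lambda_2(f)$. If $\mathcal{O}_f(x)$ is dense and $V\subsetneq X$ is closed, then $\{n\in\mathbb{N}|\ x_n\in V\}$ is finite.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor2}
Let $f$ be an automorphism of a smooth projective threefold whose three multipliers are distinct. Then the return set of any point to any closed subset is a finite union of arithmetic progressions and $p$-sets.
\end{corollary}

For comparison, \cite[Corollary 1.2]{XYc} covers curves in threefolds with $\lambda_1\neq\lambda_2$. We do not settle the problem for all automorphisms. Our arguments leave open the case of curves when both (A) and (B) fail, the case of surfaces in threefolds when $\lambda_2=\lambda_1^2$ or the threefold is singular, and subvarieties of dimension at least $2$ when $\dim X\geq4$.

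As in \cite{XYb,XYc}, we compare heights along the orbit. Those papers look for two different speeds of growth. We instead assemble all heights of a point into one vector in $\NN_1(X)_\R$. Along the returns to a curve $C$, the direction of this vector converges to the class of $C$. Under (A) or (B), this forces the curves $f^m(C)$ to have bounded degree. A geometric argument then shows that such a curve cannot pass through even two points of a dense orbit unless $f$ is of bounded-degree. No invariant fibration has to be known in advance.

Section 2 collects the tools. Section 3 contains the height argument, and Section 4 the geometric one. In Section 5 we treat translations and complete the proof of Theorem \ref{main}. Section 6 is devoted to threefolds.

\section{Preparations}

For a projective variety $X$, we denote by $\NN^1(X)$ the lattice of line bundles modulo numerical equivalence $\equiv$, and by $\NN_1(X)_\R$ the dual of $\NN^1(X)_\R$. We fix norms on these spaces. Given an automorphism $f$ and an ample line bundle $H$, we put $H_m=(f^m)^*H$ for $m\in\Z$.

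\subsection{Height vectors}

Let $k\subseteq K$ be an infinite finitely generated subfield. It is the function field of a normal projective variety $B$ over a finite field. We weight the prime divisors of $B$ by their degrees with respect to a fixed ample line bundle. This gives a product formula on $k$. The Northcott property holds, because $B$ has finitely many effective divisors of bounded degree; compare \cite[Proposition 2.9]{XYb}. So we can use Weil's height machine $L\mapsto h_L$ over $k$ \cite[Chapter 2]{Ser97}. In each application we take $k$ so large that the finitely many objects under discussion are defined over $k$.

Let $X$ be a projective variety. Choose line bundles $L_1,\dots,L_r$ over $k$ which give a basis of $\NN^1(X)_\Q$, with $L_1=H$ ample, and choose height functions for them. The \emph{height vector} $\hh(z)=\hh_X(z)\in\NN_1(X)_\R$ of $z\in X(k)$ is defined by
$$L_i\cdot\hh(z)=h_{L_i}(z)\qquad(1\leq i\leq r).$$
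A sequence of points is \emph{generic} if each proper closed subset contains only finitely many of its terms.

\begin{lemma}\label{hv}
\begin{enumerate}
\item
We have $\|\hh(z)\|\to\infty$ along every sequence of distinct points of $X(k)$.
\item
For a $k$-morphism $\phi:Y\to X$ of projective varieties, we have $\hh_X(\phi(y))=\phi_*\hh_Y(y)+o(\|\hh_Y(y)\|)$.
\item
If $(z_n)$ is a generic sequence of distinct points of $X(k)$, then every limit point of $\hh(z_n)/\|\hh(z_n)\|$ is nonnegative on big classes.
\item
If $f$ satisfies (A), we can choose $\hh$ so that $\hh\circ f=f_*\hh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Northcott property.

If $L\equiv0$, then $H\pm aL$ is ample for every $a\geq1$, so $|h_L|\leq h_H/a+O_a(1)$. It follows that $h_L(z)=L\cdot\hh(z)+o(\|\hh(z)\|)$ for every line bundle $L$ over $k$. Applying this on $Y$ to the bundles $\phi^*L_i$ gives (ii).

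If an integral combination of the $L_i$ is big, then a multiple of it has a nonzero section over $k$. Its height is bounded below outside the zero locus of that section. This proves (iii).

For (iv), let $X$, $f$ and the $L_i$ be defined over a finite subfield of $k$. A point $z\in X(k)$ is a rational map from $B$ to the model of $X$ over that finite field, and it is defined in codimension $1$. For a line bundle $L$ on this model we take $h_L(z)=\deg z^*L$. These heights are exactly additive and functorial, and they are nonnegative for ample $L$. Considering $H\pm aL$ again, we find that $h_L=0$ if $L\equiv0$. The assertion follows.
\end{proof}

\subsection{Perturbed linear recurrences}

Let $A$ be an automorphism of a finite-dimensional real vector space. For $\rho>0$, let $E_\rho$ be the real subspace whose complexification is the sum of the generalized eigenspaces of $A$ with eigenvalues of modulus $\rho$. The next lemma is a standard variant of the Poincar\'e--Perron theorem.

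\begin{lemma}\label{perron}
Suppose that $v_{n+1}=Av_n+o(\|v_n\|)$ and $\|v_n\|\to\infty$. Then there is $\rho\geq1$ such that all limit points of $v_n/\|v_n\|$ lie in $E_\rho$.
\end{lemma}

\begin{proof}
Let $t>0$ be different from the moduli of the eigenvalues. Write $v=v^<+v^>$ according to the moduli below and above $t$. For a suitable norm and some $\delta\in(0,t)$, we have $\|Av^<\|\leq(t-\delta)\|v^<\|$ and $\|Av^>\|\geq(t+\delta)\|v^>\|$. Put $r_n=\|v_n^<\|/\|v_n^>\|\in[0,\infty]$. For each $R>0$ there is a sequence $e_n\to0$ such that, for large $n$,
$$r_n\leq R\quad\Longrightarrow\quad r_{n+1}\leq\frac{t-\delta}{t}\,r_n+e_n.$$
So if $r_n\leq R$ for one sufficiently large $n$, then this persists and $r_n\to0$. Hence either $r_n\to0$ or $r_n\to\infty$. Letting $t$ run through the gaps between the moduli, we obtain $\rho$. If $\rho<1$, then $v_n$ would tend to $0$.
\end{proof}

\begin{lemma}\label{rational}
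Suppose that $A$ is an automorphism of a lattice and that $E_\rho$ contains a nonzero lattice vector $v$. Then $\rho=1$, and $v$ lies in the sum of the generalized eigenspaces whose eigenvalues are roots of unity.
\end{lemma}

\begin{proof}
The monic polynomial $P$ of least degree with $P(A)v=0$ has rational coefficients and divides the characteristic polynomial of $A$. So $P\in\Z[T]$ and $P(0)=\pm1$. All its roots have modulus $\rho$. Hence $\rho=1$, and Kronecker's theorem applies.
\end{proof}

\subsection{Orbits and the Mordell--Lang theorems}

\begin{lemma}\label{orbit}
Let $f$ be an automorphism of a scheme of finite type over $K$, and let $x$ be a closed point. The irreducible components of $\overline{\mathcal{O}_f(x)}$ can be numbered $Y_0,\dots,Y_{l-1}$ so that $x_n\in Y_r$ if and only if $n\equiv r\pmod l$. Moreover, $\mathcal{O}_{f^{lm}}(x_n)$ is dense in $Y_r$ for every such $n$ and every $m\geq1$.
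\end{lemma}

\begin{proof}
The map $f$ permutes the components. Some point of the orbit lies on only one component, so all of them do. This gives the first assertion. For the second, $Y_r$ is irreducible and is the union of $m$ images of $\overline{\mathcal{O}_{f^{lm}}(x_n)}$ under powers of $f^l$.
\end{proof}

In particular, the return set of a dense orbit in a variety to a proper closed subset contains no infinite arithmetic progression. We also need two theorems, which we quote in the form given in \cite[Section 2.1]{XYa}.

\begin{theorem}[{\cite[Theorem 1.1]{Hru96}}]\label{hru}
Let $W$ be an irreducible closed subset of a semiabelian variety $G$ which has dense intersection with a finitely generated subgroup. Then $W=c+\phi^{-1}(W_0)$. Here $c\in G(K)$, $\phi:G_1\to G_0$ is a surjective homomorphism from a semiabelian subvariety of $G$ to a semiabelian variety defined over a finite field, and $W_0\subseteq G_0$ is a subvariety defined over that field.
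\end{theorem}

\begin{theorem}[{\cite[Theorem B]{MS04}}]\label{ms}
Let $G_0$ be a semiabelian variety defined over a finite field, with Frobenius endomorphism $F$. Let $\Lambda\subseteq G_0(K)$ be a finitely generated $F$-stable subgroup and let $W_0\subseteq G_0$ be closed. Then $W_0\cap\Lambda$ is a finite union of sets
$$\Big\{a_0+\sum_{i=1}^sF^{en_i}(a_i)\ \Big|\ n_1,\dots,n_s\in\mathbb{N}\Big\}+\Lambda',$$
where $e\geq1$, $a_i\in G_0(K)$, and $\Lambda'\subseteq\Lambda$ is a subgroup.
\end{theorem}

\section{A height argument}

Let $f$ be an automorphism of a projective variety $X$, and let $x$ be a point with infinite orbit. From now on, $E_\rho$ refers to the action of $f_*$ on $\NN_1(X)_\R$. Lemmas \ref{hv} and \ref{perron} give a number $\rho=\rho(x)\geq1$ such that
\begin{equation}\label{limit}
\text{all limit points of }\ \hh(x_n)/\|\hh(x_n)\|\ \text{ as }n\to+\infty\text{ lie in }E_\rho.
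\end{equation}

\begin{proposition}\label{height}
Suppose that $f$ satisfies (A) or (B). If a curve $C\subseteq X$ contains infinitely many points of $\mathcal{O}_f(x)$, then the degrees $H\cdot f^m(C)$, $m\in\Z$, are bounded.
\end{proposition}

\begin{proof}
Replacing $f$ by $f^{-1}$ if necessary, we may assume that $S=\{n\in\mathbb{N}|\ x_n\in C\}$ is infinite. The space $\NN_1(C)_\R$ is a line. So Lemma \ref{hv}, applied to the inclusion of $C$, gives
$$\frac{\hh(x_n)}{\|\hh(x_n)\|}\longrightarrow\frac{[C]}{\|[C]\|}\qquad(n\in S,\ n\to\infty).$$
Thus $[C]\in E_\rho$. By Lemma \ref{rational}, we have $\rho=1$, and $[C]$ involves only generalized eigenspaces whose eigenvalues are roots of unity.

Suppose that (B) holds. Since $f_*$ is the transpose of $f^*$, we have $(f_*^l-1)^2[C]=0$ for some $l\geq1$. For each $r$, the function $m\mapsto H\cdot f_*^{lm+r}[C]$ is then affine. It is positive on $\Z$, so it is constant.

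Suppose that (A) holds. By Lemma \ref{hv}(iv), we may assume that
$$\hh(x_n)=f_*^n\hh(x)=\sum_{z,j}n^jz^nw_{z,j}.$$
Here $z$ runs through the eigenvalues of $f_*$, and $w_{z,j}$ lies in the generalized eigenspace of $z$. For each $z$, the nonzero $w_{z,j}$ with the largest $j$ is an eigenvector. Let $(R,J)$ be the lexicographic maximum of the pairs $(|z|,j)$ with $w_{z,j}\neq0$. Then
$$\hh(x_n)=n^JR^n\Big(\sum_{|z|=R}(z/R)^nw_{z,J}+o(1)\Big).$$
The sum is bounded away from $0$, because its terms lie in distinct eigenspaces. Hence $[C]$ is a linear combination of eigenvectors. Their eigenvalues have modulus $\rho=1$, so the classes $f_*^m[C]$ are bounded.
\end{proof}

\section{Bounded subvarieties}

In this section, $f$ is an arbitrary automorphism of a projective variety $X$.

\begin{proposition}\label{rigid}
Suppose that $\mathcal{O}_f(x)$ is dense in $X$. Let $C$ be a curve through two distinct points of $\mathcal{O}_f(x)$ such that the degrees of the curves $f^m(C)$, $m\in\Z$, are bounded. Then $f$ is of bounded-degree.
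\end{proposition}

We call a closed subvariety $Z\subseteq X$ \emph{bounded} if $\sup_{m\in\Z}H_m\cdot\Gamma<\infty$ for every curve $\Gamma\subseteq Z$. Equivalently, the classes $H_m|_Z$ are bounded in $\NN^1(Z)_\R$. This property is preserved by $f^{\pm1}$, and we have to show that $X$ is bounded. The following construction is modelled on the chains of curves of Campana and of Koll\'ar, Miyaoka and Mori; see \cite[IV.3 and IV.4]{Kol96}. A point with dense orbit plays the role of a general point.

\begin{lemma}\label{join}
Let $y$ be a point with dense orbit. Let $Z$ be a bounded subvariety and $C$ a bounded curve, both containing $y$. Then $Z\cup C$ is contained in a bounded subvariety.
\end{lemma}

\begin{proof}
The curves $f^m(C)$ have bounded degree and the same arithmetic genus, so they have finitely many Hilbert polynomials. Hence the closure $P$ of
$$\{(f^m(y),[f^m(C)])|\ m\in\Z\}\subseteq X\times\mathrm{Hilb}(X)$$
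is projective. It parametrizes one-dimensional subschemes with a marked point, and $f$ acts on it. The projection $P\to X$ is surjective and equivariant. The largest open subset of $X$ over which it is flat is nonempty and $f$-invariant. This subset meets the orbit of $y$, so it contains $y$.

Let $Q$ be an irreducible component of $P\times_XZ$ through $(y,[C])$, with its reduced structure. By flatness, $Q$ maps onto $Z$. Let $Y\to Q$ be the pullback of the universal family. It is flat and projective, and the marked point gives a section $\sigma$. One fiber is $C$, so the fibers over a dense open subset $Q^\circ$ are geometrically integral. In particular $Y$ is integral. The image $Z'$ of the natural map $e:Y\to X$ is therefore a subvariety containing $Z\cup C$.

It remains to show that the classes $e^*H_m$ are bounded, since $\NN^1(Z')\to\NN^1(Y)$ is injective. These classes are nef, so it suffices to bound their degrees on a general complete intersection curve of very ample divisors. Let $\Gamma$ be a component of such a curve. It meets the preimage of $Q^\circ$. Every fiber of $Y\to Q$ has $e^*H_m$-degree $H_m\cdot C$, so we are done if $\Gamma$ lies in a fiber.

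Otherwise $\Gamma$ maps onto a curve $B'\subseteq Q$ which meets $Q^\circ$. Then $Y\times_QB'$ is an integral surface containing $\Gamma$ and $\sigma(B')$. On a resolution of this surface, choose curves $\widetilde\Gamma$ and $\widetilde\sigma$ mapping onto $\Gamma$ and $\sigma(B')$, and let $F$ be a general fiber over $B'$. We have $F^2=0$ and $F\cdot\widetilde\sigma>0$, so $\widetilde\sigma+aF$ is big for large $a$. Thus $b(\widetilde\sigma+aF)-\widetilde\Gamma$ is linearly equivalent to an effective divisor for some $b\geq1$. Writing $H_m$ also for its pullback, we get
$$H_m\cdot\widetilde\Gamma\leq b\,(H_m\cdot\widetilde\sigma+a\,H_m\cdot C).$$
The right-hand side is bounded, because $\widetilde\sigma$ maps into $Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
We may assume that $C$ contains $x$ and $x_s$ for some $s\geq1$. Choose a bounded subvariety $Z$ of maximal dimension among those which meet $\mathcal{O}_f(x)$. After applying a power of $f$, we may assume that $x\in Z$.

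Let $y$ be any point of $Z\cap\mathcal{O}_f(x)$. By Lemma \ref{join} and maximality, $Z$ contains every bounded curve through $y$. Any two points of a variety lie on a curve, so $Z$ contains every bounded subvariety through $y$.

Taking $y=x$ gives $C\subseteq Z$, and hence $x_s\in Z$. Taking $y=x_s$ gives $f^s(Z)\subseteq Z$, and hence $f^s(Z)=Z$. So $Z$ contains $\mathcal{O}_{f^s}(x)$, which is dense by Lemma \ref{orbit}. Thus $Z=X$.
\end{proof}

\section{Translations, and the proof for curves}

The shape of the return set in the next proposition is known; see \cite{Ghi19} for tori and \cite[Section 3]{XYa} in general. The observation that a power of Frobenius must be a multiplication map appears in \cite[Proposition 2.11]{XYa} and \cite[Section 6]{XYc}. We include a proof of the precise statement that we need.

\begin{proposition}\label{group}
Let $G$ be a connected commutative algebraic group of dimension at least $2$, and let $g\in G(K)$ generate a dense subgroup. Let $C\subseteq G$ be a closed curve such that $S=\{n\in\Z|\ ng\in C\}$ is infinite. Then $G$ is a torus or a supersingular abelian variety, and $S$ is the union of a finite set and finitely many $p$-sets.
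\end{proposition}

\begin{proof}
Every nonzero multiple of $g$ generates a dense subgroup. So $[p]$ is surjective on $G$, and all its powers have finite kernel. A commutative unipotent group is killed by a power of $p$. By Chevalley's theorem, $G$ is therefore semiabelian. Moreover, a coset of a proper closed subgroup contains at most one point of $\Z g$, so it cannot contain $C$.

Apply Theorem \ref{hru} to $C$. By the last remark, $G_1=G$ and $\phi$ has finite kernel. So $\phi:G\to G_0$ is an isogeny, and $W_0$ is a curve with finite stabilizer. With $g_0=\phi(g)$ and $c_0=\phi(c)$, we have $S=\{n|\ ng_0-c_0\in W_0\}$. Now apply Theorem \ref{ms} to the $\Z[F]$-module generated by $g_0$ and $c_0$. It is a finitely generated group, because $F$ is integral over $\Z$.

If $A_1+A_2\subseteq W_0$ and $A_1$ is infinite, then $W_0-a=\overline{A_1}$ for all $a\in A_2$, so $A_2$ is finite. Hence in each set given by Theorem \ref{ms}, the group $\Lambda'=\Lambda'+\Lambda'$ is finite and at most one $a_i$ with $i\geq1$ has an infinite $F$-orbit. So, apart from a finite set, $Sg_0$ is a finite union of infinite sets of the form
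$$\{b+\Phi^m(a)|\ m\in\mathbb{N}\}\cap\Z g_0,$$
where $\Phi$ is a power of $F$ and $a$ is not torsion. Fix one of these sets. Let $\Lambda$ be the $\Z[F]$-module generated by $a,b,g_0$.

The image of $b+\Phi^m(a)$ in $\Lambda_\Q/\Q g_0$ is a linear recurrence sequence with infinitely many zeros. By the Skolem--Mahler--Lech theorem over $\Q$, it vanishes on a progression $m_0+j\mathbb{N}$ with $j\geq1$. Then $y=(\Phi^j-1)\Phi^{m_0}(a)$ and $\Phi^j(y)$ both lie in $\Q g_0$. The endomorphisms $\Phi$ and $\Phi^j-1$ have finite kernels, so $y\neq0$ in $\Lambda_\Q$. Thus $\Phi^j(g_0)=tg_0$ in $\Lambda_\Q$ for a rational number $t$, which is an integer because $\Phi$ preserves $\Lambda$. By density, $\Phi^j=[t]$ on $G_0$.

The map $\Phi^j$ is the $Q$-Frobenius for some power $Q$ of $p$. Comparing degrees gives $|t|=Q$ if $G_0$ has a nonzero toric part, and $t^2=Q$ if it has a nonzero abelian part. These cannot both hold. So $G_0$ is a torus, or an abelian variety on which a Frobenius is a multiplication map. In the latter case it is supersingular. The same alternative holds for the isogenous group $G$.

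Finally, $r=t^2$ is a power of $p$ and $\Phi^{2j}=[r]$. Splitting $m$ modulo $2j$, we are left with sets $\{b+r^ma'|\ m\in\mathbb{N}\}\cap\Z g_0$. If such a set is infinite, then $a'$ is torsion in $\Lambda/\Z g_0$, so the set of relevant $m$ is eventually periodic. On a progression $m=m_1+ei$ in this set, write $b+r^ma'=n_ig_0$ and $q=r^e$. The integer $u=qn_i-n_{i+1}$ does not depend on $i$. Therefore
$$n_i=\frac{u+((q-1)n_0-u)q^i}{q-1},$$
and these numbers form a $p$-set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Arithmetic progressions and $p$-sets are stable under the maps $n\mapsto ln+r$. So by Lemma \ref{orbit} we may pass to an iterate and assume that $Y=\overline{\mathcal{O}_f(x)}$ is irreducible. If $\dim Y\leq1$, or if the return set is finite, then the return set is a finite union of arithmetic progressions. So we assume that $\dim Y\geq2$ and that some curve $C\subseteq V\cap Y$ contains infinitely many points of the orbit.

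Proposition \ref{height}, applied on $X$, shows that the curves $f^m(C)$ have bounded degree. Proposition \ref{rigid}, applied on $Y$, shows that $f|_Y$ is of bounded-degree. So an iterate of $f|_Y$ fixes an ample numerical class. The automorphisms fixing this class form a group scheme of finite type, since their graphs have the same Hilbert polynomial. Hence a further iterate $g=f^l|_Y$ generates a dense subgroup of a connected commutative algebraic group $G\subseteq\mathrm{Aut}(Y)$.

The orbit $G\cdot x$ is dense and open in $Y$. Since $G$ is commutative, the stabilizer scheme of $x$ acts trivially on this orbit, and hence on $Y$. So the stabilizer is trivial and $Y$ is an equivariant compactification of $G\cong G\cdot x$. We have $x_{ln+r}\in V$ if and only if $ng\in f^{-r}(V)\cap G$. Both assertions follow by applying Proposition \ref{group} to those curves in the sets $f^{-r}(V)\cap G$, $0\leq r<l$, which contain infinitely many multiples of $g$.
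\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If a dense orbit meets a curve in an infinite set, then $f$ is of bounded-degree by Propositions \ref{height} and \ref{rigid}. Under (A), an iterate of $f$ is then a point of an algebraic group over $\overline{\mathbb{F}}_p$. So $f$ has finite order, which contradicts the density of the orbit.
\end{proof}

\section{The case of threefolds}

Let $f$ be an automorphism of a projective threefold $X$ with $\lambda_1>1$. The spectral radii of $f^*$ and $(f^{-1})^*$ on $\NN^1(X)_\R$ are $\lambda_1$ and $\lambda_2$. Since $\det f^*=\pm1$, we also have $\lambda_2>1$. The Perron--Frobenius theorem for cones gives nonzero nef classes $D_+,D_-$ with
$$f^*D_+=\lambda_1D_+,\qquad f^*D_-=\lambda_2^{-1}D_-.$$
The class $\gamma=D_+\cdot D_-\in\NN_1(X)_\R$ satisfies $f_*\gamma=(\lambda_2/\lambda_1)\gamma$.

\subsection{The action on divisor classes}

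This subsection applies the Hodge index theorem to eigenclasses in a familiar way. Related statements for compact K\"ahler threefolds are proved in \cite{LB19}.

For a class $D$, put $q_D(\xi,\xi')=D\cdot\xi\cdot\xi'$, and write $q_\pm=q_{D_\pm}$. If $H$ is ample, then $q_H$ is nondegenerate with exactly one positive eigenvalue. So $q_\pm$ has at most one positive eigenvalue. The nef classes $D_+$ and $D_-$ are not proportional, hence $H\cdot\gamma=q_H(D_+,D_-)>0$.

\begin{lemma}\label{hodge}
\begin{enumerate}
\item
Each form $q_\pm$ is negative semidefinite on $\gamma^\perp$. If $\xi\in\gamma^\perp$ and $q_\pm(\xi,\xi)=0$, then $D_\pm\cdot\xi\in\R\gamma$.
\item
For ample $H$, the form $q_H$ is negative definite on $\{\xi|\ D_+\cdot\xi\equiv D_-\cdot\xi\equiv0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $D_\mp$ is not in the kernel of $q_\pm$ and has nonnegative square. So $q_\pm$ is Lorentzian modulo its kernel. The space $\gamma^\perp$ is the $q_\pm$-orthogonal of $D_\mp$. Hence $q_\pm$ is negative semidefinite on it, and its isotropic vectors lie in $\R D_\mp+\ker q_\pm$. This proves (i). The space in (ii) is $q_H$-orthogonal to $D_++D_-$, which has positive square.
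\end{proof}

\begin{proof}[Proof of Theorem \ref{three}(i)]
Passing to an iterate, we assume that no root of unity other than $1$ is an eigenvalue of $f^*$. Let $U$ be the generalized eigenspace of $1$, and write $f^*|_U=e^N$ with $N$ nilpotent. The intersection product is $f^*$-invariant. So a product of three generalized eigenvectors vanishes unless their eigenvalues have product $1$.

Let $\xi\in N(U)$. Then $q_\pm(\xi,\xi)=0$. Also $\xi\cdot\gamma=0$, because $\gamma$ is an eigenvector of $f_*$. By Lemma \ref{hodge}(i), both $D_+\cdot\xi$ and $D_-\cdot\xi$ are multiples of $\gamma$. They lie in the generalized eigenspaces of $f_*$ for $\lambda_1^{-1}$ and $\lambda_2$ respectively. Neither number equals $\lambda_2/\lambda_1$, so both classes vanish. By Lemma \ref{hodge}(ii), $q_H$ is negative definite on $N(U)$ for every ample $H$.

Suppose that $N^2\neq0$, and let $s\geq2$ be maximal with $N^s\neq0$. Choose an ample $H$ whose component $H'$ in $U$ satisfies $N^sH'\neq0$, and put $\xi=NH'$. For all $m\in\Z$, we have
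$$q_H(e^{-mN}\xi,e^{-mN}\xi)=\xi^2\cdot H_m=\xi^2\cdot e^{mN}H'.$$
The left-hand side is a polynomial in $m$ of degree exactly $2(s-1)$. The right-hand side has degree at most $s$. So $s=2$ and $\xi^2\cdot N\xi\neq0$. But differentiating the polynomial identity $(e^{mN}\xi)^3=\xi^3$ at $m=0$ gives $\xi^2\cdot N\xi=0$. This contradiction proves (B).
\end{proof}

\subsection{Returns to a surface}

\begin{proof}[Proof of Theorem \ref{three}(ii)]
Suppose that $S=\{n\in\mathbb{N}|\ x_n\in V\}$ is infinite, and choose $V$ minimal with this property. Then $V$ is irreducible, and $(x_n)_{n\in S}$ is a generic sequence in $V$. By part (i) and Corollary \ref{cor1}, $V$ is a surface. The surfaces $V_j=f^j(V)$, $j\in\Z$, are pairwise distinct because the orbit is dense.

Let $\widetilde V$ be a resolution of $V$, and let $\iota:\widetilde V\to X$ be the induced map. After removing finitely many elements of $S$, we can lift each $x_n$ to a point $y_n\in\widetilde V(k)$ in the locus where $\widetilde V\to V$ is an isomorphism. Let $\alpha$ be a limit point of $\hh(y_n)/\|\hh(y_n)\|$ in $\NN_1(\widetilde V)_\R=\NN^1(\widetilde V)_\R$. By Lemma \ref{hv}(iii), $\alpha$ is a nonzero nef class. Since $\iota^*H$ is big, the class $\beta=\iota_*\alpha$ is nonzero. Lemma \ref{hv}(ii) and \eqref{limit} give $\beta\in E_\rho$ with $\rho\geq1$. In particular $D_-\cdot\beta=0$.

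\medskip
\textbf{Step 1:} We have $V_j\cdot\beta=0$ for all $j\in\Z$.

\emph{Case 1: $\rho=\lambda_1$.} For nef classes $A,A',\alpha$ on a surface, the Hodge index theorem gives $(A^2)(\alpha\cdot A')\leq2(A\cdot\alpha)(A\cdot A')$. We take $A=\iota^*H_{-m}$ and $A'=\iota^*H$. As $m\to+\infty$, we obtain
$$H^2\cdot V_{-m}=H_{-m}^2\cdot V\leq\frac{2\,(H\cdot f_*^{-m}\beta)(H_{-m}\cdot H\cdot V)}{H\cdot\beta}\leq\Big(\frac{\lambda_2}{\lambda_1}\Big)^me^{o(m)}.$$
The divisor $V_{-m}=(f^m)^*V$ is effective, so its norm is bounded by a constant times its degree. Since $\lambda_2/\lambda_1<\lambda_1$, the class of $V$ has no component in the generalized eigenspaces of $f^*$ of modulus $\lambda_1$. The same holds for every $V_j$, so $V_j\cdot\beta=0$.

\emph{Case 2: $\rho\neq\lambda_1$.} Now $D_+\cdot\beta=0$ as well. By the Hodge index theorem, $\iota^*D_\pm=c_\pm\alpha$ with $c_\pm\geq0$. Thus
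\begin{equation}\label{restrict}
D_\pm\cdot V=c_\pm\beta.
\end{equation}
It follows that $V\cdot\gamma=0$, and so all $V_j$ lie in $\gamma^\perp$.

The classes of the $V_j$ are linearly dependent and have positive degree. Hence there is a relation
$$M:=\sum_{i\in I}a_iV_i\equiv\sum_{j\in J}b_jV_j$$
with positive coefficients and disjoint nonempty finite sets $I,J$. The two sides have no common component, so $q_D(M,M)\geq0$ for every nef $D$. If $c_+=c_-=0$, then $D_\pm\cdot M\equiv0$, which contradicts Lemma \ref{hodge}(ii). So $c_\epsilon>0$ for some sign $\epsilon$.

By Lemma \ref{hodge}(i), $M$ lies in the kernel of $q_\epsilon|_{\gamma^\perp}$. The same is true of each $f^j(M)$. Pairing with $V$ and using \eqref{restrict}, we get $\sum_{i\in I}a_iV_{i+j}\cdot\beta=0$ for every $j$. For $j\neq0$ the divisor $\iota^*V_j$ is effective, so $V_j\cdot\beta\geq0$. Hence $V_j\cdot\beta=0$ for all large $j$. The classes $V_j$ with $j$ large span a subspace which is stable under $f$, and therefore under $f^{-1}$. So the equality holds for all $j$.

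\medskip
\textbf{Step 2:} There is a curve $\Gamma$ through a point of the orbit with $f_*[\Gamma]=[\Gamma]$ and $[\Gamma]\in\R\beta$.

We first note that all but finitely many curves on $\widetilde V$ which are orthogonal to $\alpha$ have class proportional to $\alpha$. Indeed, the intersection form is negative definite on $\alpha^\perp/(\alpha^\perp\cap\R\alpha)$. The remaining curves give nonzero vectors of this space with pairwise nonnegative products. The number of such vectors is at most twice the dimension.

Fix $n_1\in S$. For every other $n\in S$, we have $x_n\in V_{n-n_1}$. So $y_n$ lies on a component of $\iota^*V_{n-n_1}$, and this component is orthogonal to $\alpha$ by Step 1. The sequence $(y_n)$ is generic. Hence for some $n_0\in S$, the point $y_{n_0}$ lies on such a component whose class is proportional to $\alpha$. In particular $\alpha^2=0$. The image of this component is a curve $\Gamma$ through $x_{n_0}$ whose class is a positive multiple of $\beta$.

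Lemma \ref{rational} now gives $\rho=1$, so we are in Case 2. We have $q_\epsilon(V,V)=c_\epsilon V\cdot\beta=0$. By Lemma \ref{hodge}(i) and \eqref{restrict}, $\beta$ is a multiple of $\gamma$. It is thus an eigenvector of $f_*$ with a positive eigenvalue of modulus $1$. Hence $f_*[\Gamma]=[\Gamma]$.

\medskip
\textbf{Step 3:} Reduction to an automorphism of a surface.

The curves $f^m(\Gamma)$ have the same Hilbert polynomial. So their closure in $\mathrm{Hilb}(X)$ is projective, and all its members have class $[\Gamma]$. Since $V\cdot\Gamma=0$, an integral member which meets $V$ is contained in $V$. In particular $f^{n-n_0}(\Gamma)\subseteq V$ for all $n\in S$.

By Lemma \ref{orbit}, infinitely many of these curves lie on one irreducible component $T$ of the closure. They belong to a single dense orbit of the automorphism $g$ of $T$ induced by an iterate $f^l$. Let $\mathcal{C}\to T$ be the universal family, and let $T^\circ\subseteq T$ be the dense open set of integral members. The variety $\mathcal{C}$ maps onto $X$. Hence $\dim T\geq2$, and the closed subset $Z=\{t\in T|\ \mathcal{C}_t\subseteq V\}$ is different from $T$.

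The preimage of $V$ in $\mathcal{C}|_{T^\circ}$ is a nonempty divisor, and it is a union of fibers. Each of its components has dimension $\dim T$ and contains infinitely many fibers, so it dominates $V$. These fibers have $D_\epsilon$-degree $0$, so their strict transforms on $\widetilde V$ are orthogonal to $\alpha$. With finitely many exceptions they are proportional to $\alpha$, and hence pairwise disjoint. So a general point of $V$ lies on at most one of them. This shows that $\dim T=2$.

Consequently $\mathcal{C}\to X$ is generically finite, and the automorphism $g\times f^l$ of $\mathcal{C}$ has first dynamical degree $\lambda_1^l>1$. It maps the one-dimensional fibers of $\mathcal{C}\to T$ isomorphically to each other. By the relative dynamical degree formula \cite{Dan20,Tru20}, we have $\lambda_1^l=\max\{\lambda_1(g),1\}$. Thus $\lambda_1(g)>1$. By \cite[Theorem 1.1]{XYc} and Lemma \ref{orbit}, a dense orbit of $g$ has only finitely many points in $Z$. This is a contradiction.
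\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The hypothesis says that $\lambda_1^2>\lambda_2$ and $\lambda_2^2>\lambda_1$. So Theorem \ref{three}(ii) applies to both $f$ and $f^{-1}$, which settles the case of a dense orbit. If the orbit is not dense, then the components of its closure have dimension at most $2$. The assertion then follows from Lemma \ref{orbit} and \cite[Theorem 1.1]{XYc}.
\end{proof}

\end{spacing}
\end{document}
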